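# Magnetic inhibition of the Rayleigh–Taylor instability by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Jiang and Zhao proved that a horizontal magnetic field above the critical strength stabilizes a viscous, non-resistive, inhomogeneous fluid in a two-dimensional slab with slip boundary conditions. We give a short, self-contained proof of their theorem, with the same threshold, class of data and decay rates. Existence, stability and decay follow together from one linear estimate, one product rule and the contraction principle.

## 1. Introduction

### The theorem

Let $\Omega=(\mathbb R/2\pi L\mathbb Z)\times(0,h)$, let $\mu,\lambda,g>0$, and let $\bar\rho(y_2)>0$ be a density profile on $[0,h]$. The impressed field is $me_1$, and $\kappa=\lambda m^2$. For a displacement $\eta(y,t)$ put
$$
\zeta=y+\eta,\qquad u=\eta_t,\qquad
A=\begin{pmatrix}\partial_2\zeta_2&-\partial_1\zeta_2\\-\partial_2\zeta_1&\partial_1\zeta_1\end{pmatrix},\qquad
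G=g\big(\bar\rho(\zeta_2)-\bar\rho(y_2)\big).
$$
Write $\operatorname{div}_Au=A_{ij}\partial_ju_i$ and $\Delta_A=\operatorname{div}(A^TA\nabla\,\cdot\,)$. If $\det\nabla\zeta=1$, then $A=(\nabla\zeta)^{-T}$. The magnetic Rayleigh–Taylor problem, in the Lagrangian form of [JJZ], is
$$
\begin{gathered}
\bar\rho u_t+A\nabla q-\mu\Delta_Au=\kappa\partial_1^2\eta+Ge_2,\\
(\eta,u)|_{t=0}=(\eta^0,u^0),
\end{gathered}\tag{1.1}
$$
with the side conditions
$$
\begin{gathered}
\det\nabla\zeta=1,\qquad \operatorname{div}_Au=0,\qquad \int_\Omega\bar\rho\eta_1=\int_\Omega\bar\rho u_1=0,\\
\eta_2=\partial_2\eta_1=u_2=\partial_2u_1=0\quad\text{on }\partial\Omega .
\end{gathered}\tag{1.2}
$$

We write $\|\cdot\|_s$ for the spatial $H^s$ norm and set $w=1+t$. The critical strength $m_C$ is the least nonnegative number such that
$$
g\int_\Omega\bar\rho'\phi_2^2\le\lambda m_C^2\|\partial_1\phi\|_0^2\tag{1.3}
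$$
for all divergence-free $\phi\in H^1(\Omega)$ with $\phi_2|_{\partial\Omega}=0$.

A solution is *strong* if each $\zeta(t)$ is a $C^1$ diffeomorphism of $\overline\Omega$, $\int_\Omega q=0$, and on bounded time intervals
$$
\eta\in CH^3,\quad u\in CH^2\cap L^2H^3,\quad u_t\in CL^2\cap L^2H^1,\quad q\in CH^1\cap L^2H^2 .
$$
Implicit constants depend only on $\mu,\lambda,g,m,\bar\rho,\Omega$.

**Theorem.** *Let $\bar\rho\in C^{1,1}[0,h]$ be positive and let $|m|>m_C$. There is $\delta>0$ with the following property. If $(\eta^0,u^0)\in H^3\times H^2$ satisfies (1.2) and $\varepsilon:=\|(\nabla\eta^0,u^0)\|_2\le\delta$, then (1.1)–(1.2) has a unique global strong solution. For all $t\geq 0$,*
$$
\sum_{j=0}^3w^j\|\partial_1^j\eta\|_{3-j}^2+\sum_{j=1}^3w^j\|\eta_2\|_{4-j}^2+w^3\big(\|u\|_2^2+\|u_t\|_0^2+\|q\|_1^2\big)\lesssim\varepsilon^2,\tag{1.4}
$$
*and*
$$
\begin{aligned}
\int_0^\infty\Big\{&\sum_{j=0}^2w^j\big(\|\partial_1^{j+1}\eta\|_{2-j}^2+\|\eta_2\|_{3-j}^2\big)+w\big(\|u\|_3^2+\|q\|_2^2\big)\\
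&+w^2\big(\|(u,\partial_1u)\|_2^2+\|(q,\partial_1q)\|_1^2\big)+w^3\|(\partial_1^2u,u_t)\|_1^2\Big\}\,dt\lesssim\varepsilon^2 .
\end{aligned}\tag{1.5}
$$
*Moreover, there is $\eta_1^\infty\in H^2$, depending only on $y_2$, such that*
$$
\|\eta_1(t)-\eta_1^\infty\|_2^2\lesssim\varepsilon^2w^{-1}.\tag{1.6}
$$

This contains the main theorem of [JJZ], their Theorem 1.1. By the horizontal Poincaré inequality $\|\partial_1f\|_s\lesssim\|\partial_1^2f\|_s$, the left side of (1.4) dominates their energies $\mathcal E+\mathfrak E$. Likewise, the integrand in (1.5) dominates their dissipations $\mathcal D+\mathfrak D$. In the arXiv statement of (1.6) the exponent $-1$ is missing; we prove the stronger bound, which is the one their proof gives.

### Previous work

Wang [W] found the two-dimensional inhibition for a linearized two-fluid problem. Ren, Xiang and Zhang [RXZ] proved global existence in a strip for a homogeneous fluid. Jiang and Jiang [JJ] obtained algebraic decay for a homogeneous fluid on the torus.

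The theorem above, for $\bar\rho\in C^2$, is due to Jiang, Jiang and Zhao [JJZ], and theirs is the only proof I know. The elementary proof in [Z] and the recent result on sheared fields in [CHZ] concern constant density, without gravity or walls. The paper [JJZ] also has a separate instability theorem for $|m|<m_C$, which is not treated here.

The proof in [JJZ] uses nonlinear tangential and temporal energy estimates, curl estimates with cubic correction functionals, a Bogovskii corrector and Stokes regularity. It then needs a second family of nonlinear estimates for decay, a local existence theory with a moving Galerkin basis, and a continuation argument.

### What is new

The contribution is the proof. It constructs the global solution directly, with no local theory or continuation. It uses no nonlinear energy estimate, except the standard $L^2$ estimate for uniqueness. There are three ingredients.

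1. After multiplication by $\nabla\zeta^T$, gravity is exactly linear modulo a gradient. Taking the curl leaves a polynomial equation with no pressure.
2. The norm $\|f\|_2+w\|(\partial_1^2f,f_t)\|_0$ is an algebra norm and encodes the decay rates. Its product rule replaces the commutator estimates.
3. The undamped derivative $\partial_2^3\eta_1$ requires only that the first component of the force lie in $L^1_tH^1$. Every term in that component has a spare $\partial_1$ or $\partial_t$, which gives the integrability.

Several devices are borrowed. Lagrangian coordinates were used for non-resistive MHD in [LXZ], and for contraction arguments in inhomogeneous fluids in [DM]. Trading horizontal derivatives for time weights follows [JJ, JJZ]. Reflection across a slip boundary is classical. Shifting a time weight to absorb lower-order terms is also standard; see for instance [CHZ]. Only textbook results are assumed.

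## 2. Reformulation

**Gravity.** Put
$$
R=\bar\rho u_t-\mu\Delta_Au-\kappa\partial_1^2\eta,\qquad
\Phi=g\int_0^{\eta_2}\big(\bar\rho(y_2+s)-\bar\rho(y_2)\big)\,ds .
$$
Then $\nabla\Phi=G\nabla\zeta_2-g\bar\rho'\eta_2e_2$. When $\det\nabla\zeta=1$, multiplying the momentum equation by $A^{-1}=\nabla\zeta^T$ gives
$$
\nabla q=G\nabla\zeta_2-\nabla\zeta^TR.\tag{2.1}
$$
With $p=q-\Phi$, this is equivalent to
$$
\nabla\zeta^TR-g\bar\rho'\eta_2e_2+\nabla p=0.\tag{2.2}
$$

**Reflection.** Let $\mathbb T=(\mathbb R/2\pi L\mathbb Z)\times(\mathbb R/2h\mathbb Z)$. Call a vector field on $\mathbb T$ *symmetric* if its first component is even in $y_2$ and its second is odd. A symmetric $H^2$ field $z$ satisfies $z_2=\partial_2z_1=0$ on $\partial\Omega$.

Let $\rho$ and $\sigma$ be the *even* extensions of $\bar\rho$ and $g\bar\rho'$. Both are Lipschitz. For symmetric divergence-free fields, (1.3) holds on $\mathbb T$ with $\sigma$ in place of $g\bar\rho'$.

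The data extend to symmetric fields in $H^3(\mathbb T)\times H^2(\mathbb T)$. The only matching condition not listed in (1.2) is $\partial_2^2\eta_2^0=0$ on $\partial\Omega$. To check it, apply $\partial_2$ to $\det\nabla\zeta^0=1$. On $\partial\Omega$ we have $\partial_1\eta_2^0=\partial_2\eta_1^0=\partial_1\partial_2\eta_1^0=0$, so
$$
(1+\partial_1\eta_1^0)\,\partial_2^2\eta_2^0=0
$$
there. The first factor is positive for small $\delta$.

Until Section 7, norms and integrals are over $\mathbb T$, except those of $q$ and $G$, which are over $\Omega$. We freely use Poincaré's inequality for functions with $\int\rho f=0$. In particular, $\|\eta^0\|_3+\|u^0\|_2\lesssim\varepsilon$.

Define $R$ on $\mathbb T$ with $\rho$ in place of $\bar\rho$. Then
$$
\nabla\zeta^TR-\sigma\eta_2e_2=\mathcal L\eta-\mathcal N(\eta),\tag{2.3}
$$
where
$$
\mathcal L\eta=\rho\eta_{tt}-\mu\Delta\eta_t-\kappa\partial_1^2\eta-\sigma\eta_2e_2,\qquad
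\mathcal N(\eta)=\mu(\Delta_A-\Delta)u-\nabla\eta^TR .
$$
With $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$, we have $\det\nabla\zeta=1+\operatorname{div}\eta+\{\eta_1,\eta_2\}$. We shall therefore solve the polynomial system
$$
\operatorname{curl}\big(\mathcal L\eta-\mathcal N(\eta)\big)=0,\qquad \operatorname{div}\eta=-\{\eta_1,\eta_2\},\qquad\int\rho\eta=0.\tag{2.4}
$$

## 3. A weighted algebra

Define the Sobolev norms on $\mathbb T$ by Fourier series. Let $Zf=(\partial_1^2f,\partial_tf)$, and set
$$
|f|_s=\|f\|_s+w\|Zf\|_{s-2},\qquad [f]_s=\Big(\int_0^\infty w\,|f|_s^2\,dt\Big)^{1/2}.
$$
Thus $|f|_s$ is a function of time, and $|\nabla f|_{s-1}\le|f|_s$.

**Lemma 1.**

(a) *We have $w^{1/2}\|\partial_1f\|_{s-1}\le|f|_s$ and $\|\partial_1f\|_{L^1H^{s-1}}+\|f_t\|_{L^1H^{s-2}}\lesssim[f]_s$.*

(b) *For $s=1,2$, $|ab|_s\lesssim|a|_2|b|_s$. Also $|\rho b|_1+|\sigma b|_1\lesssim|b|_1$.*

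(c) *If $[f]_s<\infty$, then $f\in C([0,\infty);H^{s-1})$ and $\sup_tw\|f\|_{s-1}\lesssim[f]_s$.*

*Proof.* (a) Cauchy–Schwarz in frequency gives $\|\partial_1f\|_{s-1}^2\le\|f\|_s\|\partial_1^2f\|_{s-2}$, which is the first claim. Hence both $\|\partial_1f\|_{s-1}$ and $\|f_t\|_{s-2}$ are at most $w^{-1}\cdot w^{1/2}|f|_s$. Since $w^{-1}\in L^2(0,\infty)$, the second claim follows.

(b) In two dimensions, Sobolev embedding and duality give
$$
H^2\cdot H^k\subset H^k\ \ (-1\le k\le2),\qquad H^1\cdot H^1\subset L^2,\qquad H^1\cdot L^2\subset H^{-1}.
$$
So $\|ab\|_s\lesssim\|a\|_2\|b\|_s$, and by Leibniz's rule
$$
\|Z(ab)\|_{s-2}\lesssim\|a\|_2\|Zb\|_{s-2}+\|\partial_1a\|_1\|\partial_1b\|_{s-1}+\|Za\|_0\|b\|_s .
$$
Multiply by $w$ and apply (a) to both factors of the middle term. Multiplication by $\rho$ or $\sigma$ commutes with $Z$ and is bounded on $H^{\pm1}$.

(c) Continuity is the standard consequence of $f\in L^2H^s$ and $f_t\in L^2H^{s-2}$. The function $\varphi=w^2\|f\|_{s-1}^2$ satisfies $|\varphi'|\le2w|f|_s^2$. Also $\int\varphi/w\,dt<\infty$, so $\liminf_{t\to\infty}\varphi=0$. Hence $\varphi\le2[f]_s^2$. ∎

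Let $X$ be the Banach space of symmetric fields with $\int\rho\eta=0$ and finite norm
$$
\|\eta\|_X=\sup_t|\eta|_3+[\eta_t]_3+\sum_{\partial\in\{\partial_1,\partial_t\}}\Big(\sup_tw^{1/2}|\partial\eta|_2+\big\||\partial\eta|_2\big\|_{L^2_t}+[\partial^2\eta]_1\Big).
$$
Suprema are essential suprema. Let $Y$ be the space of symmetric fields with finite norm
$$
\|f\|_Y=[f]_1+\|f_1\|_{L^1H^1}.
$$
If $\eta\in X$, then $\eta\in CH^3$ because $\eta_t\in L^2H^3$. By Lemma 1(c), $\eta_t\in CH^2$ and $\eta_{tt}\in CL^2$.

## 4. The linear estimate

**Proposition 2.** *Let $f\in Y$. Let $\xi^0\in H^3$ and $\xi^1\in H^2$ be symmetric and divergence-free, with $\int\rho\xi^0=\int\rho\xi^1=0$. There is a unique divergence-free $\xi=\mathcal S(\xi^0,\xi^1,f)\in X$ such that*
$$
\operatorname{curl}(\mathcal L\xi-f)=0,\qquad(\xi,\xi_t)|_{t=0}=(\xi^0,\xi^1).
$$
*It satisfies $\|\xi\|_X^2\lesssim\Gamma:=\|\xi^0\|_3^2+\|\xi^1\|_2^2+\|f\|_Y^2$.*

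*Proof.* Subtracting the spatial mean of $f$, we may assume $\int f=0$.

**Step 1: Galerkin approximation.** Let $V_n$ be the space of symmetric divergence-free trigonometric polynomials of degree at most $n$. Let $P$ be the $L^2$ projection onto $V_n$. On symmetric fields $P$ is a Fourier multiplier, of norm at most one in every $H^s$. All constants below are independent of $n$.

Let $\Pi$ denote the average in $y_1$, and define $\partial_1^{-1}$ to be zero on the range of $\Pi$. For $z\in V_n$, the identity $\partial_2z_2=-\partial_1z_1$ and oddness give
$$
\Pi z_2=0,\qquad\|\nabla z_2\|_0=\|\partial_1z\|_0.\tag{4.1}
$$
Define operators on $V_n$ by
$$
Mz=P(\rho z),\qquad Kz=\kappa z+P\big(\sigma\,\partial_1^{-2}z_2\,e_2\big).
$$
They commute with $\partial_1$, and they are self-adjoint, bounded and coercive in $L^2$. For $K$, coercivity is (1.3) applied to $\phi=\partial_1^{-1}z$:
$$
\langle Kz,z\rangle=\kappa\|z\|_0^2-\int\sigma\phi_2^2\ge\lambda(m^2-m_C^2)\|z\|_0^2 .
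$$
Since $\rho,\sigma$ are Lipschitz and (4.1) holds, we also have
$$
\langle\nabla Mz,\nabla z\rangle\ge c\|\nabla z\|_0^2-C\|z\|_0^2,\qquad\|Kz-\kappa z\|_1\lesssim\|z\|_0 .
$$
Together with coercivity, these show that $M^{\pm1}$ and $K^{\pm1}$ are bounded in $H^1$. By duality,
$$
M^{\pm1}\text{ and }K^{\pm1}\text{ are bounded in both }H^1\text{ and }H^{-1}.\tag{4.2}
$$

Solve the linear ODE $P\mathcal L\xi=Pf$ in $V_n$. With $v=\xi_t$, it reads
$$
Mv_t-\mu\Delta v-K\partial_1^2\xi=Pf.\tag{4.3}
$$
As data take $P\xi^i-c_ie_1$, where the constants $c_i$ make the $\rho$-weighted means vanish. They tend to zero as $n\to\infty$. Testing with $e_1$ gives $\int\rho\xi=0$ for all $t$. Since $Pf$ is locally $H^1$ in time, we may differentiate (4.3) in time.

**Step 2: four energy inequalities.** Put
$$
\begin{aligned}
E_0&=\|\nabla^3\xi\|_0^2,& D_0&=\|\nabla^2\partial_1\xi\|_0^2,\\
E_1&=\|\nabla^2\partial_1\xi\|_0^2,& D_1&=\|\nabla\partial_1^2\xi\|_0^2+\|\nabla^3v\|_0^2,\\
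E_2&=\|\nabla\partial_1^2\xi\|_0^2,& D_2&=\|\partial_1^3\xi\|_0^2,\\
E_3&=\langle MZv,Zv\rangle+\langle K\partial_1Z\xi,\partial_1Z\xi\rangle,\qquad& D_3&=\|\nabla Zv\|_0^2 .
\end{aligned}
$$
By inspection and Poincaré's inequality,
$$
E_1=D_0,\qquad E_2\le D_1,\qquad E_3\lesssim D_2+D_3.\tag{4.4}
$$
Also $E_j(0)\lesssim\Gamma$. For $\|v_t(0)\|_0$, this follows from (4.3) and the bound $\|f(0)\|_0\lesssim[f]_1$ of Lemma 1(c).

We can rewrite (4.3) as
$$
-\mu\Delta v-\kappa\partial_1^2\xi=P\tilde f,\qquad\tilde f=f-\rho v_t+\sigma\xi_2e_2.\tag{4.5}
$$
By (4.1) and Poincaré's inequality,
$$
\|\tilde f\|_1^2\lesssim\|f\|_1^2+D_2+D_3,\qquad\|\tilde f_1\|_1\lesssim\|f_1\|_1+D_3^{1/2}.
$$
Test (4.5) with $\Delta^2\xi$. Since $\|\nabla^3\xi_2\|_0^2=D_0$, we get
$$
\tfrac\mu2E_0'+\kappa D_0\le\|\tilde f_1\|_1E_0^{1/2}+\|\tilde f_2\|_1D_0^{1/2}.
$$
Take the squared $L^2$ norm of the gradient of (4.5):
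$$
\mu\kappa E_1'+\mu^2\|\nabla^3v\|_0^2+\kappa^2\|\nabla\partial_1^2\xi\|_0^2\le\|\tilde f\|_1^2 .
$$
Test (4.3) with $\partial_1^4\xi$:
$$
\tfrac\mu2E_2'+\langle K\partial_1^3\xi,\partial_1^3\xi\rangle\le\|\partial_1f-\rho\partial_1v_t\|_0D_2^{1/2}.
$$
Apply $Z$ to (4.3) and test with $Zv$:
$$
\tfrac12E_3'+\mu D_3\le\|Zf\|_{-1}\|Zv\|_1 .
$$
Young's inequality now gives
$$
\begin{aligned}
E_0'+cD_0&\lesssim\|f\|_1^2+D_2+D_3+\big(\|f_1\|_1+D_3^{1/2}\big)E_0^{1/2},\\
E_1'+cD_1&\lesssim\|f\|_1^2+D_2+D_3,\\
E_2'+cD_2&\lesssim\|\partial_1f\|_0^2+D_3,\\
E_3'+cD_3&\lesssim\|Zf\|_{-1}^2 .
\end{aligned}\tag{4.6}
$$

**Step 3: weights.** Let $W=T+t$ with $T\ge1$, so that $w\le W\le Tw$. For $\tau<\infty$ put
$$
a_j=\sup_{[0,\tau]}W^jE_j+\int_0^\tau W^jD_j\,dt,\qquad a=\sum_{j=0}^3a_j,\qquad a_{-1}=0.
$$
Multiply the inequality for $E_j$ by $W^j$ and integrate. The resulting terms are bounded as follows.

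- The data and the squared forcing terms contribute at most $CT^3\Gamma$. For $j=2$ this uses Lemma 1(a).
- The derivative of the weight contributes $j\int W^{j-1}E_j\,dt\lesssim a_{j-1}+a/T$, by (4.4).
- Each $D_k$ on the right has $k>j$, and $\int W^jD_k\,dt\le a/T$.
- The last term for $j=0$ contributes at most $Ca_0^{1/2}(\Gamma^{1/2}+a_3^{1/2}/T)$, since $\int_0^\infty W^{-3}dt\le T^{-2}$. The factor $a_0^{1/2}$ is absorbed by Young's inequality.

Thus, with $C$ independent of $T$ and $\tau$,
$$
a_j\le C\big(T^3\Gamma+a_{j-1}+a/T\big),\qquad j=0,1,2,3 .
$$
Successive substitution gives $a\le C'(T^3\Gamma+a/T)$. Fix $T=1+2C'$ and let $\tau\to\infty$. We obtain
$$
\sup_tw^jE_j+\int_0^\infty w^jD_j\,dt\lesssim\Gamma,\qquad j=0,1,2,3.\tag{4.7}
$$

**Step 4: the $X$ norm.** Since $|v|_3^2\lesssim D_1+w^2D_3$, we have $[v]_3^2\lesssim\Gamma$. Lemma 1(c) then gives $w^2\|v\|_2^2\lesssim\Gamma$. Next,
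$$
|\xi|_3^2\lesssim E_0+w^2E_2+w^2\|v\|_1^2,\qquad
|\partial_1\xi|_2^2+|v|_2^2\lesssim E_1+\|v\|_2^2+w^2E_3 .
$$
By (4.4) and (4.7), this controls all of $\|\xi\|_X$ except $[v_t]_1$ and $[\partial_1^2\xi]_1$.

For these two terms use (4.2). The time derivative of (4.3) gives $\|v_{tt}\|_{-1}^2\lesssim D_3+\|f_t\|_{-1}^2$. Hence $w|v_t|_1^2\lesssim w^3D_3+w|f|_1^2$, and $[v_t]_1^2\lesssim\Gamma$. Equation (4.3) itself then gives
$$
[\partial_1^2\xi]_1\lesssim[v_t]_1+[v]_3+[f]_1\lesssim\Gamma^{1/2}.
$$

Let $n\to\infty$ along a weak-$*$ convergent subsequence. The limit obeys the same bound. It attains the data, because the convergence is weak in $H^2(0,\tau;H^1)$. The symmetric field $\mathcal L\xi-f$ is orthogonal to every $V_n$, so it is a gradient.

For uniqueness, suppose the data and $f$ vanish. Then $\mathcal L\xi$ is curl-free with zero mean, so it is a gradient. Testing with $\xi_t$ shows that $\int(\rho|\xi_t|^2+\kappa|\partial_1\xi|^2-\sigma\xi_2^2)$ is nonincreasing. It is initially zero, so (1.3) gives $\xi=0$. ∎

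## 5. The contraction

For a function $d$ of mean zero, let $Qd=\nabla\Delta^{-1}d-c$, with the constant vector $c$ chosen so that $\int\rho\,Qd=0$. Then $\operatorname{div}Qd=d$ and $\operatorname{curl}Qd=0$. The operator $Q$ commutes with $\partial_1$ and $\partial_t$. Since $\rho\in H^1$, it maps $H^{s-1}$ to $H^s$ for $s\ge-1$.

Define the antisymmetric bilinear map
$$
B(a,b)=-Q\{a,b\}=-Q\operatorname{div}(a\,\partial_2b,\,-a\,\partial_1b).
$$
Lemma 1(b) gives
$$
|B(a,b)|_s\lesssim|a|_s|b|_3\quad(s=1,2,3),\qquad|B(a,b)|_1\lesssim|a|_2|b|_2 .\tag{5.1}
$$
Here the first formula for $B$ is used when $s=3$, and the second otherwise. The same bounds hold with $\|\cdot\|_s$ in place of $|\cdot|_s$.

For $\eta\in X$ put
$$
r=r(\eta)=B(\eta_1,\eta_2),\qquad F(\eta)=\mathcal N(\eta)-\rho r_{tt}+\sigma(r_2-\Pi r_2)e_2 .
$$
Both fields are symmetric. The fields $\Delta r_t$, $\partial_1^2r$ and $\sigma(\Pi r_2)e_2$ are curl-free. So, with $\xi=\eta-r$, system (2.4) says exactly that
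$$
\operatorname{div}\xi=0,\qquad\operatorname{curl}\big(\mathcal L\xi-F(\eta)\big)=0.\tag{5.2}
$$

**Lemma 3.** *The maps $r:X\to X$ and $F:X\to Y$ are finite sums of bounded $k$-linear maps, $2\le k\le4$, evaluated at $(\eta,\dots,\eta)$.*

*Proof.* The degrees can be read from the formulas. Each estimate below bounds the factors of a product separately, so it also holds for distinct arguments. We write it for a single $\eta$ with $\|\eta\|_X\le1$.

*The map $r$.* For $\partial\in\{\partial_1,\partial_t\}$, Leibniz's rule and (5.1) give
$$
\begin{gathered}
|r|_3\lesssim|\eta|_3^2,\qquad|r_t|_3\lesssim|\eta|_3|u|_3,\qquad|\partial r|_2\lesssim|\eta|_3|\partial\eta|_2,\\
|\partial^2r|_1\lesssim|\eta|_3|\partial^2\eta|_1+|\partial\eta|_2^2 .
\end{gathered}
$$
Since $\int w|\partial\eta|_2^4\,dt\le\sup_t(w|\partial\eta|_2^2)\int|\partial\eta|_2^2\,dt$, we get $\|r\|_X\lesssim\|\eta\|_X^2$.

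*The terms of $F$ containing $r$.* Lemma 1 gives $\|\rho r_{tt}\|_Y\lesssim[r_{tt}]_1+[r_t]_3$. The term $\sigma(r_2-\Pi r_2)e_2$ has no first component. By the horizontal Poincaré inequality, its $Y$ norm is at most $C[\partial_1^2r]_1$.

*The viscous term.* We have $(\Delta_A-\Delta)u=\partial_1S^1+\partial_2S^2$, where
$$
\begin{aligned}
S^1&=\big(\partial_2\eta\cdot(2e_2+\partial_2\eta)\big)\,\partial_1u-(\partial_1\zeta\cdot\partial_2\zeta)\,\partial_2u,\\
S^2&=\big(\partial_1\eta\cdot(2e_1+\partial_1\eta)\big)\,\partial_2u-(\partial_1\zeta\cdot\partial_2\zeta)\,\partial_1u .
\end{aligned}
$$
The coefficients are polynomials in $\nabla\eta$ without constant term. Lemma 1(b) therefore gives $[S^1]_2+[S^2]_2\lesssim\|\eta\|_X^2$. Lemma 1(a) gives $\|\partial_1S^1\|_{L^1H^1}\lesssim[S^1]_2$. Each term of $S^2$ contains a horizontal derivative, so
$$
\|S^2\|_{L^1H^2}\lesssim\|\partial_1\eta\|_{L^2H^2}\|u\|_{L^2H^3}+\|\eta\|_{L^\infty H^3}\|\partial_1u\|_{L^1H^2}\lesssim\|\eta\|_X^2,
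$$
again by Lemma 1(a). Thus $\|(\Delta_A-\Delta)u\|_Y\lesssim\|\eta\|_X^2$. It also follows that $[R]_1\lesssim\|\eta\|_X$.

*The term $\nabla\eta^TR$.* Lemma 1(b) gives $[\nabla\eta^TR]_1\lesssim\|\eta\|_X^2$. Its first component is $\partial_1\eta\cdot R$, and
$$
\|\partial_1\eta\cdot R\|_{L^1H^1}\lesssim\|\partial_1\eta\|_{L^2H^2}\|R\|_{L^2H^1}\lesssim\|\eta\|_X^2 .\qquad∎
$$

**The fixed point.** Put $\xi^0=\eta^0-Q\operatorname{div}\eta^0$ and $\xi^1=u^0-Q\operatorname{div}u^0$, and define
$$
\Psi(\eta)=\mathcal S\big(\xi^0,\xi^1,F(\eta)\big)+r(\eta).
$$
By Proposition 2, $\|\Psi(0)\|_X\le C_0\varepsilon$. By Lemma 3, $\Psi$ has Lipschitz constant $O(\varepsilon)$ on the ball $\|\eta\|_X\le2C_0\varepsilon$. For small $\delta$ it is a contraction of that ball. Its fixed point solves (5.2), hence (2.4), and satisfies
$$
\|\eta\|_X\lesssim\varepsilon.\tag{5.3}
$$
We now check that it solves the original problem.

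**Initial data.** The constraints $\det\nabla\zeta^0=1$ and $\operatorname{div}_{A^0}u^0=0$ give
$$
\eta^0=\xi^0+B(\eta_1^0,\eta_2^0),\qquad u^0=\xi^1+B(u_1^0,\eta_2^0)+B(\eta_1^0,u_2^0).
$$
The pair $(\eta(0),u(0))$ satisfies the same equations. Subtracting and using $\|B(a,b)\|_2\lesssim\|a\|_2\|b\|_3$, we get
$$
\|\eta(0)-\eta^0\|_2\lesssim\varepsilon\|\eta(0)-\eta^0\|_2 .
$$
Hence $\eta(0)=\eta^0$. The same argument then gives $u(0)=u^0$.

**Side conditions.** By (2.4), $\det\nabla\zeta=1$. Its time derivative is $\operatorname{div}_Au=0$. The rest of (1.2) follows from $\eta\in X$.

Since $\|\nabla\eta\|_{L^\infty}\lesssim\varepsilon$, the map $\zeta(t)$ is a $C^1$ diffeomorphism of $\mathbb R^2$. It preserves the lines $y_2=0$ and $y_2=h$, and so restricts to a diffeomorphism of $\overline\Omega$.

**Pressure.** The field (2.3) is curl-free and symmetric. Hence, for some $p$ and $c(t)$,
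$$
\nabla\zeta^TR-\sigma\eta_2e_2+\nabla p=c(t)e_1 .
$$
Take the $L^2$ product with the first row $(1+\partial_2\eta_2,-\partial_1\eta_2)$ of $A$, which is divergence-free. Since $A\nabla\zeta^T=I$,
$$
c(t)|\mathbb T|=\int R_1+\int\sigma\eta_2\partial_1\eta_2=\frac{d^2}{dt^2}\int\rho\eta_1=0 .
$$
So (2.2) holds on $\Omega$. Taking $q=p+\Phi$, normalized to have mean zero, gives (2.1) and (1.1).

## 6. The decay estimates

Put $\theta=\|u_t\|_0+\|\partial_1^3\eta\|_0$. The definitions and Lemma 1(a) give
$$
\begin{aligned}
\sum_{j=0}^3w^{j/2}\|\partial_1^j\eta\|_{3-j}+w^{3/2}\theta&\lesssim|\eta|_3+w^{1/2}\big(|\partial_1\eta|_2+|u|_2\big),\\
\sum_{j=0}^2w^{j/2}\|\partial_1^{j+1}\eta\|_{2-j}+w\theta&\lesssim|\partial_1\eta|_2+|u|_2,\\
w^{1/2}\|u\|_3+w\|\partial_1u\|_2+w^{3/2}\|Zu\|_1&\lesssim w^{1/2}|u|_3 .
\end{aligned}\tag{6.1}
$$
By (5.3), the first line is $O(\varepsilon)$ in $L^\infty_t$, and the other two are $O(\varepsilon)$ in $L^2_t$. We bound the remaining quantities by these at each fixed time.

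**Vertical displacement.** The identity $\partial_2\eta_2=-\partial_1\eta_1-\{\eta_1,\eta_2\}$ and Poincaré's inequality give
$$
\|\eta_2\|_{4-j}\lesssim\|\partial_1\eta\|_{3-j}\lesssim\|\partial_1^j\eta\|_{3-j},\qquad j=1,2,3.\tag{6.2}
$$
In particular, $\|\eta_2\|_1\lesssim\theta$.

**Velocity.** We have $\|R\|_0\lesssim\theta+\|u\|_2$ and $\|\mathcal N(\eta)\|_0\lesssim\varepsilon(\theta+\|u\|_2)$. By (2.4),
$$
\mu\Delta\operatorname{curl}u=\operatorname{curl}\big(\rho u_t-\kappa\partial_1^2\eta-\sigma\eta_2e_2-\mathcal N(\eta)\big),
$$
so $\|\operatorname{curl}u\|_1\lesssim\theta+\varepsilon\|u\|_2$. From $\operatorname{div}_Au=0$ we get $\|\operatorname{div}u\|_1\lesssim\varepsilon\|u\|_2$. On the torus, $\|\nabla u\|_1^2=\|\operatorname{curl}u\|_1^2+\|\operatorname{div}u\|_1^2$. Hence, for small $\delta$,
$$
\|u\|_2\lesssim\theta.\tag{6.3}
$$

**Pressure.** Since $\bar\rho'$ is Lipschitz, $\|G\|_1\lesssim\|\eta_2\|_1\lesssim\theta$. Now (2.1), (6.3) and Lemma 1(a),(b) give
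$$
\|q\|_1\lesssim\theta,\qquad w^{1/2}\|q\|_2+w\|\partial_1q\|_1\lesssim w^{1/2}|R|_1+w\theta.\tag{6.4}
$$
Here $[R]_1\lesssim\varepsilon$, by the proof of Lemma 3. Lemma 1(c) shows that $R\in CL^2$, so $q\in CH^1$ by (2.1).

The solution is therefore strong, and (6.1)–(6.4) prove (1.4) and (1.5).

Finally, $\|\eta_t\|_2\lesssim\varepsilon w^{-3/2}$. Thus $\eta_1(t)$ converges in $H^2$ at the rate (1.6). The limit is independent of $y_1$ because $\|\partial_1\eta\|_2\to0$.

## 7. Uniqueness among all strong solutions

The contraction gives uniqueness only in a ball of $X$. For the full class we use the standard Eulerian $L^2$ argument, on $\Omega$ and on a bounded time interval.

Given a strong solution, define
$$
(\varrho,v,b,\alpha)=\big(\bar\rho,\ u,\ \sqrt\kappa\,\partial_1\zeta,\ u_t\big)\circ\zeta^{-1},\qquad D_t=\partial_t+v\cdot\nabla .
$$
The chain rule gives $\alpha=D_tv$ and, for a suitable pressure $\pi$,
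$$
D_t\varrho=0,\qquad D_tb=b\cdot\nabla v,\qquad\varrho D_tv-\mu\Delta v+\nabla\pi=b\cdot\nabla b-g\varrho e_2 .
$$
Also $\operatorname{div}v=\operatorname{div}b=0$, and $v_2=b_2=\partial_2v_1=0$ on $\partial\Omega$. The fields $\varrho,v,b$ are bounded and belong to $H^1$ in space-time. Moreover,
$$
v\in L^\infty H^2,\qquad\nabla\varrho,\ \nabla v\in L^2L^\infty,\qquad\nabla b,\ \alpha\in L^2L^4.\tag{7.1}
$$

Take a second strong solution with the same data, marked by a star. The differences $\hat v=v-v^*$, and so on, satisfy
$$
\begin{gathered}
D_t\hat\varrho=-\hat v\cdot\nabla\varrho^*,\qquad
D_t\hat b-b\cdot\nabla\hat v=\hat b\cdot\nabla v^*-\hat v\cdot\nabla b^*,\\
\varrho D_t\hat v-\mu\Delta\hat v+\nabla\hat\pi-b\cdot\nabla\hat b=\hat b\cdot\nabla b^*-\varrho\,\hat v\cdot\nabla v^*-\hat\varrho\,(\alpha^*+ge_2).
\end{gathered}
$$
Test these equations with $\hat\varrho,\hat b,\hat v$ respectively, and add. The two terms containing $b\cdot\nabla$ cancel, and the boundary terms vanish. For $e=\int_\Omega(\hat\varrho^2+|\hat b|^2+\varrho|\hat v|^2)$ we obtain
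$$
e'+2\mu\|\nabla\hat v\|_0^2\lesssim\big(1+\|(\nabla\varrho^*,\nabla v^*)\|_{L^\infty}\big)e+\|(\nabla b^*,\alpha^*)\|_{L^4}\|\hat v\|_{L^4}\,e^{1/2}.
$$
Since $\|\hat v\|_{L^4}\lesssim e^{1/2}+\|\nabla\hat v\|_0$, Young's inequality and (7.1) give $e'\le k(t)e$ with $k$ integrable. As $e(0)=0$, Gronwall's lemma gives $v=v^*$.

Both flow maps solve $\zeta_t=v(\zeta,t)$ with the same initial value, and $v\in L^1W^{1,\infty}$. Hence $\zeta=\zeta^*$. Then (2.1) and the zero-mean condition give $q=q^*$. This completes the proof of the theorem. ∎
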